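\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{model}{Model}
\newtheorem*{rem}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bq}{\mathbf q}
\newcommand{\odd}{\mathrm{\ odd}}

\title{\bf Colliding bullets and the cycles of a permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gun shoots $n$ bullets with random speeds, and two bullets that meet are both destroyed. Broutin and Marckert proved that the number of survivors is distributed as the number of odd cycles of a uniform permutation. We show that this comes from a bijection between shooting orders and permutations which accounts for every collision: each cycle is a block of bullets that does not interact with the others, and each odd cycle leaves one survivor. We deduce the joint law of the surviving speeds and, for infinitely many bullets, a Spitzer-type formula for the survival probability. As an application, for uniform speeds and sufficiently heavy-tailed delays, the critical speed lies strictly between $0$ and $1$ and infinitely many bullets survive. Whether this holds for unit delays remains open.
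\end{abstract}

\section{Introduction}

\subsection{Motivation and models}

A gun shoots bullets along a half-line. Each bullet keeps its initial speed, and when one catches up with another, both disappear. With one shot per second and independent uniform speeds in $[0,1]$, this is Wilson's bullet problem \cite{ibm}. Broutin and Marckert \cite{BM} found out \emph{how many} of $n$ bullets survive. We want to know \emph{which} ones do, and what this implies when the gun never stops.

A \emph{bullet} is a pair $(d,v)$ of positive numbers: the delay since the previous shot, and the speed. A \emph{word} is a sequence of bullets $(d_i,v_i)_{i\ge1}$. We set $t_0=0$, and bullet $i$ is shot at time $t_i=d_1+\dots+d_i$. We write $w_i=1/v_i$. A family of bullets is \emph{generic} if the $w_i$ are linearly independent over the field generated by the $d_i$. We consider three models.

\begin{model}[\textsc{Shuffled bullets}]\label{m:shuffle}
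A fixed generic family of $n$ bullets is shot in a uniformly random order. Each bullet keeps its own delay and its own speed.
\end{model}

\begin{model}[\textsc{Independent bullets}]\label{m:iid}
The speeds have a law $\mu$ on $(0,\infty)$ with no atom, the delays have an arbitrary law $\nu$ on $(0,\infty)$, and all are independent. Such a family is almost surely generic. Denote by $\cS_n$ the set of survivors when only the first $n$ bullets are shot.
\end{model}

\begin{model}[\textsc{Periodic gun}]\label{m:per}
Let $c$ be a \emph{cycle}, that is, a generic family of $k$ bullets with a cyclic order. The gun repeats $c$ periodically, so that the shots are indexed by $\mathbb Z$. Collisions are resolved in order of increasing distance from the gun.
\end{model}

In each model, let $\gamma_i$ be the set of points $(t,y)$ of space-time visited by bullet $i$, up to and including its death. The \emph{escape speed} at index $j$ is
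\begin{equation}\label{eq:s}
s_j=\sup\Big\{\frac{y}{t-t_j}\ :\ (t,y)\in\gamma_i,\ i>j\Big\},\qquad \sup\varnothing=0.
\end{equation}
Thus a test particle leaving the gun at time $t_j$ stays ahead of all later bullets if it is faster than $s_j$, and does not if it is slower. The \emph{speed of a cycle} $c$ is
\[W(c)=\min_j s_j,\quad\text{computed in Model~\ref{m:per}.}\]
We denote by $W_k$ the speed of a cycle made of $k$ independent bullets as in Model~\ref{m:iid}.

\subsection{Main results}

Let $\bq_n$ be the law of the number of odd cycles in a uniform permutation of $n$ elements. The main theorem of \cite{BM} says that the number of survivors has law $\bq_n$ in Model~\ref{m:iid}, and also when $n$ fixed speeds and $n-1$ fixed delays are permuted independently, possibly with acceleration. Our main result lifts this to a bijection.

\begin{theo}\label{theo:main}
Let $B$ be a generic family of $n$ bullets.
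\begin{enumerate}[(i)]
\item In the periodic gun, a cycle $c$ of even length has no survivor. A cycle of odd length has exactly one survivor per period, and its speed is $W(c)$.
\item Every cycle $c$ of bullets of $B$ can be cut open into a word $F(c)$ so that the following holds. Given a permutation of $B$, take its cycles $c$ and shoot the words $F(c)$ one after the other, in decreasing order of $W(c)$. This defines a bijection from the permutations of $B$ to the shooting orders of $B$. Bullets from different cycles never collide, and bullets from the same cycle collide exactly as in its periodic gun.
\end{enumerate}
In particular, the set of survivors in Model~\ref{m:shuffle} is distributed as the set of survivors of the odd cycles of a uniform permutation of $B$.
\end{theo}

\begin{rem}
(a) Counting survivors gives the law $\bq_n$ in Model~\ref{m:shuffle}, where delays are tied to speeds. This case is not covered by the theorem of \cite{BM}. Conversely, all the models of \cite{BM} follow from it (Section~\ref{sec:BM}).

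(b) Unlike their number, the speeds of the survivors do not have a universal law. Of three bullets shot in order of increasing speed, either the first or the last may survive, depending on the parameters. Theorem~\ref{theo:main} shows that all such dependence is carried by the periodic gun.
\end{rem}

For independent bullets we obtain the joint law of the surviving speeds.

\begin{cor}\label{cor:poisson}
In Model~\ref{m:iid}, for every measurable $f:(0,\infty)\to[0,1]$ and $0<z<1$,
\[\sum_{n\ge0}z^n\,\E\prod_{i\in\cS_n}f(v_i)=\frac1{\sqrt{1-z^2}}\exp\Big(\sum_{k\odd}\frac{z^k}{k}\,\E f(W_k)\Big).\]
Equivalently, if one shoots an independent number $N$ of bullets, with $\P(N=n)=(1-z)z^n$, the surviving speeds form a Poisson process with intensity $\sum_{k\odd}\frac{z^k}{k}\P(W_k\in\cdot\,)$.
\end{cor}

\subsection{Discussion}

The proof in \cite{BM} lowers one speed continuously and shows, through several intertwined inductions, that the law of the number of survivors does not change when a triple collision is crossed. Odd cycles enter there only because they satisfy the same recurrence. That paper also reports an unpublished proof by Nazarov of the formula for $\bq_{2n}(0)$, which we have not seen.

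Exchanging time and distance turns the bullets into ballistic annihilation \cite{ST}, and the periodic gun into ballistic annihilation on a circle. For three symmetric velocities, Haslegrave, Sidoravicius and Tournier \cite{HST} located the phase transition. For the same velocities, Haslegrave and Tournier \cite{HT} proved the universality of a decomposition of the configuration, the skyline. This is the closest refinement of \cite{BM} that we know of.

Our strategy is borrowed from the fluctuation theory of random walks. The faces of the concave majorant of a walk have the lengths of the cycles of a uniform permutation (Sparre Andersen \cite{SA}). This can be proved with a cycle lemma, and it leads to Spitzer's formulas \cite{Sp} and to a Poisson description at a geometric time (see Abramson and Pitman \cite{AP}). There is no underlying walk here. The new point is that the space-time diagram has ``faces'' nonetheless, and that they do not interact.

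\subsection{The case of infinitely many bullets}

Consider Model~\ref{m:iid} with infinitely many shots. Let $\theta(v)$ be the probability that an additional bullet, shot at time $0$ with speed $v$, survives forever, and put $\theta(0)=0$. The \emph{critical speed} is $v_c=\inf\{v:\theta(v)>0\}\in[0,\infty]$. For uniform speeds and unit delays, it is conjectured that $0<v_c<1$.

Dygert et al.\ \cite{DKJ} proved survival results for finite sets of speeds. Meisel \cite{Me} gave a pathwise characterization of $v_c$ and studied the continuity of $\theta$. He also showed that having infinitely many survivors is an event of probability $0$ or $1$, and that it occurs for finitely supported speed laws without triple collisions; he left the question open for general laws. Theorem~\ref{theo:main} yields exact formulas. Set
\[M(v)=\sum_{k\odd}\frac1k\,\P(W_k>v)\in[0,\infty].\]

\begin{theo}\label{theo:inf}
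For all $\mu$ and $\nu$ as in Model~\ref{m:iid}, and all $v>0$,
\[\theta(v)=\exp\Big(-\sum_{k\ge1}\frac1k\,\P(W_k>v)\Big)\qquad\text{and}\qquad e^{-2M(v)}\le\theta(v)\le e^{-M(v)}.\]
The speeds of the bullets that survive forever form a Poisson process, whose intensity is the restriction of $\sum_{k\odd}\frac1k\P(W_k\in\cdot\,)$ to $(v_c,\infty)$. In particular, if $v_c<\infty$, infinitely many bullets survive almost surely if and only if $\theta(v_c)=0$.
\end{theo}

We can estimate these series when one delay tends to dominate the others. Put
\[D_k=\max_{i\le k}d_i,\qquad R_k=\frac{\max_{i\le k}w_i}{\min_{i<j\le k}|w_i-w_j|},\]
and consider the condition
\begin{equation}\label{eq:H}
\sum_{k\ge2}\frac1k\,\P\big(D_k\le R_k\,(t_k-D_k)\big)<\infty. \tag{H}
\end{equation}

\begin{theo}\label{theo:heavy}
Under \eqref{eq:H}, we have $0<\mu((v_c,\infty))<1$ and $\theta(v_c)=0$, and almost surely infinitely many bullets survive. Condition \eqref{eq:H} holds if $\mu$ has a bounded density and a finite mean, and if for some $\beta>0$ one has $\P(d_1>t)=(\log t)^{-\beta}$ for all $t\ge e$.
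\end{theo}

So for uniform speeds and these delays, $0<v_c<1$. We know of no earlier example, whatever the delays, of an atomless speed law for which the first bullet was shown to survive with positive probability. We do not settle the case of unit delays. There, Theorem~\ref{theo:inf} shows that $v_c<1$ if and only if $M(v)<\infty$ for some $v<1$.

\subsection{Structure of the proof and plan of the paper}

We cut a word at the indices where the escape speed reaches a new minimum. Section~\ref{sec:prelim} contains the geometric fact behind everything else: at such an index, a half-line separates the earlier bullets from the later ones. In Section~\ref{sec:volleys} we show that the resulting blocks are in bijection with cycles, which gives Theorem~\ref{theo:main} and Corollary~\ref{cor:poisson}. Section~\ref{sec:inf} deals with infinitely many bullets. In Section~\ref{sec:rest} we recover the models of \cite{BM} and check \eqref{eq:H} for the example above.

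\section{Notation and geometric preliminaries}\label{sec:prelim}

\subsection{The space-time diagram}

Let $L(v,t_j)=\{(t,v(t-t_j)):t\ge t_j\}$. The \emph{virtual trajectory} of bullet $i$ is $L(v_i,t_i)$, and $\gamma_i$ is a closed initial portion of it. The family $(\gamma_i)$ is the \emph{diagram}. If three virtual trajectories $i,j,k$ share a point, then their speeds are distinct and
\[(t_j-t_i)(w_j-w_k)=(t_k-t_j)(w_i-w_j).\]
Hence there is no such triple point in a generic word, nor in the periodic gun. The diagram then has the following property:
\begin{quote}
(D) two trajectories can meet only at a point where both end, and every bounded trajectory meets another one.
\end{quote}

\begin{lem}\label{lem:D}
In the absence of triple points, the diagram is the only family of closed initial portions of the virtual trajectories that satisfies {\rm(D)}. Consequently, if the bullets are split into groups, the following are equivalent:
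\begin{enumerate}[(a)]
\item no collision involves two different groups;
\item the diagrams of the groups, each shot on its own, are pairwise disjoint.
\end{enumerate}
In this case the diagram is the union of these diagrams, and we say that the groups \emph{do not interact}.
\end{lem}

\begin{proof}
Suppose that two different families satisfy (D). Take a first point at which some trajectory ends in one family but not in the other. Here ``first'' refers to time for a word, and to distance for the periodic gun; in both cases the possible values form a locally finite set. Two trajectories of the one family end at this point. By minimality both reach it in the other family, so they end there too, a contradiction.

Under (a), the restriction of the diagram to each group satisfies (D). Under (b), the union of the diagrams satisfies (D). The second claim follows.
\end{proof}

\subsection{Escape speeds and genericity}

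For $i>j$, let $s_j(i)$ be the supremum of $y/(t-t_j)$ over $\gamma_i$, so that $s_j=\sup_{i>j}s_j(i)$. This ratio increases along $\gamma_i$. Thus $s_j(i)=v_i$ if $i$ survives, and otherwise $s_j(i)$ is attained at the collision point. If the virtual trajectories of $i<i'$ cross at $(t,y)$, then
\begin{equation}\label{eq:rho}
\frac{t-t_j}{y}=(1+\rho)\,w_i-\rho\,w_{i'},\qquad\text{where }\rho=\frac{t_i-t_j}{t_{i'}-t_i}.
\end{equation}

\begin{lem}\label{lem:gen}
\begin{enumerate}[(i)]
\item Two nonempty finite words made of disjoint parts of a generic family have different values of $s_0$.
\item In a nonempty generic finite word without survivor, $s_j\ne s_0$ for all $j>0$.
\item Fix $v>0$. In Model~\ref{m:iid}, almost surely no speed equals $v$, and no two virtual trajectories cross on one of the half-lines $L(v,t_j)$. In particular $s_0\neq v$ almost surely for any finite number of bullets.
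\end{enumerate}
\end{lem}

\begin{proof}
The number $1/s_0$ is either some $w_i$ or of the form \eqref{eq:rho} with $\rho>0$, which gives (i). In (ii), the last index has $s_j=0<s_0$, and for the other indices both $1/s_0$ and $1/s_j$ have the form \eqref{eq:rho}. By linear independence, equality forces the same pair $i<i'$ and the same $\rho$, hence $t_j=t_0$. Claim (iii) follows from \eqref{eq:rho} because $\mu$ has no atom.
\end{proof}

\subsection{Separating half-lines}

For $v>0$ define
\[\varphi_v(t,y)=t-y/v,\]
so that $\varphi_v=t_j$ on $L(v,t_j)$. Along $\gamma_i$, the function $\varphi_v$ is affine and starts from $t_i$. It increases if $v_i<v$, is constant if $v_i=v$, and decreases if $v_i>v$. For $i>h$, we have
\begin{equation}\label{eq:reach}
s_h(i)\ge v\iff \gamma_i\text{ meets }\{\varphi_v\le t_h\},\text{ or bullet $i$ survives and has speed }v.
\end{equation}

\begin{lem}[Separation]\label{lem:sep}
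Let $v>0$ and $j\ge1$. Suppose that, for every $0\le h<j$, some bullet $i$ with $h<i\le j$ satisfies $s_h(i)\ge v$. Then $\varphi_v\le t_j$ on $\gamma_1,\dots,\gamma_j$.
\end{lem}

\begin{proof}
Suppose that $\varphi_v>t_j$ somewhere on $\gamma_i$, for some $i\le j$. Then $v_i<v$. The assumption with $h=i-1$ provides $i'$ with $i\le i'\le j$ and $s_{i-1}(i')\ge v$. By \eqref{eq:reach} we have $v_{i'}\ge v$, so $i'>i$. The virtual trajectories of $i$ and $i'$ therefore cross, at a point $P$ with $t_i<\varphi_v(P)\le t_{i'}$.

By \eqref{eq:reach}, $\gamma_{i'}$ contains all the points of its virtual trajectory where $\varphi_v\ge t_{i-1}$, so it contains $P$. Since $\varphi_v(P)\le t_j$, the trajectory $\gamma_i$ contains $P$ and continues past it. This contradicts (D).
\end{proof}

\section{Volleys and cycles}\label{sec:volleys}

\subsection{Statement of the factorization and consequences}

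All the words in this section are finite and generic.

\begin{defi}[Volley]
A word of length $k\ge1$ is a \emph{volley} if, when it is shot on its own, $s_j\ge s_0$ for all $0<j<k$. Its \emph{speed} is $s_0$.
\end{defi}

\begin{lem}\label{lem:volley}
The diagram of a volley of length $k$ and speed $s$ lies in the strip $\{0\le\varphi_s\le t_k\}$. If $k$ is even there is no survivor. If $k$ is odd the only survivor is the last bullet, and its speed is $s$.
\end{lem}

\begin{proof}
The bound $\varphi_s\ge0$ comes from the definition of $s_0$, and $\varphi_s\le t_k$ is Lemma~\ref{lem:sep}. A survivor stays in the strip, so its speed is $s$. As the speeds are distinct, there is at most one survivor, and the parity of $k$ decides whether there is one. If a bullet $i<k$ survived, then $s_i\ge s$ and \eqref{eq:reach} would force a later bullet to meet $L(s,t_i)=\gamma_i$, against (D).
\end{proof}

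\begin{pro}[Factorization]\label{pro:fact}
Every word is, in a unique way, a concatenation of volleys with strictly decreasing speeds. These volleys do not interact, and the escape speed $s_0$ of a nonempty word is the speed of its first volley.
\end{pro}

\begin{pro}[Cycle lemma]\label{pro:cycle}
Exactly one of the $k$ ways of cutting open a cycle $c$ of length $k$ gives a volley $F(c)$. The speed of $F(c)$ is $W(c)$, and the successive copies of $F(c)$ in the periodic gun do not interact.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Claim (i) follows from Proposition~\ref{pro:cycle} and Lemma~\ref{lem:volley}. By Proposition~\ref{pro:cycle}, a permutation of $B$ amounts to a set of volleys that partition $B$. Their speeds are distinct by Lemma~\ref{lem:gen}(i). By Proposition~\ref{pro:fact}, sorting them by decreasing speed is a bijection onto the shooting orders. Each volley evolves as it does on its own, both in this order and in its periodic gun.
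\end{proof}

\subsection{Proof of Proposition~\ref{pro:fact}}

\noindent\textsc{Non-interaction and uniqueness.} Consider a concatenation of volleys with strictly decreasing speeds, and argue by induction on their number. Let the first volley have length $k$ and speed $s$. Shot on its own, it stays in $\{\varphi_s\le t_k\}$ by Lemma~\ref{lem:volley}. By induction, the rest of the word, shot on its own, has escape speed less than $s$ at time $t_k$, so it stays in $\{\varphi_s>t_k\}$. By Lemma~\ref{lem:D} the two parts do not interact.

For $h\le k<i$ we then have $s_h(i)\le s_k(i)\le s_k<s$. Hence, in the whole word, $s_0=s$ and $s_h\ge s$ for $h<k$, while $s_k<s$. So $k=\min\{j:s_j<s_0\}$. This determines the first volley, and uniqueness follows.

\medskip\noindent\textsc{Existence.} Take any word of length $n\ge1$. Put $s=s_0>0$ and $k=\min\{j:s_j<s\}$, which exists since $s_n=0$. The bullets $i>k$ stay in $\{\varphi_s>t_k\}$, and satisfy $s_h(i)\le s_k<s$ for all $h\le k$. So, for each $h<k$, the value $s_h\ge s$ is attained by one of the first $k$ bullets. By Lemma~\ref{lem:sep}, these bullets stay in $\{\varphi_s\le t_k\}$, and the two groups do not interact.

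The first group is therefore a volley of speed $s$. The second group, on its own, has escape speed $s_k<s$. By induction it is a concatenation of volleys with strictly decreasing speeds, all less than $s$. \qed

\subsection{Proof of Proposition~\ref{pro:cycle}}

\noindent\textsc{Repeating a volley.} Suppose that some cut of $c$ gives a volley $F$, of speed $s$. By Lemma~\ref{lem:volley}, the diagrams of the successive copies of $F$, each shot on its own, lie in the strips $\{mt_k\le\varphi_s\le(m+1)t_k\}$, $m\in\mathbb Z$.

Suppose that trajectories from two different copies share a point $P$. Then $P$ lies on the boundary between two strips, and at a positive distance from the gun. The two trajectories are not both contained in this boundary line, since they start at different points. One that is not contained in it must end at $P$, because it cannot leave its strip. Then $P$ is a collision point of its own copy, hence a triple point, which is impossible. So the copies do not interact.

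In the periodic gun, the later copies lie in $\{\varphi_s\geq t_k\}$, so $s_0=s$. Moreover $s_j$ is at least its value in $F$ for $0<j<k$. Hence $W(c)=s$.

\medskip\noindent\textsc{At most one cut.} If $k$ is odd, Lemma~\ref{lem:volley} shows that the cut is right after the survivor of the periodic gun. If $k$ is even, Lemma~\ref{lem:gen}(ii) gives $s_j>s$ for $0<j<k$, so the cut is at the only index modulo $k$ that minimizes $s_j$ in the periodic gun. In both cases it is determined by $c$.

\medskip\noindent\textsc{Exactly one cut.} For a nonempty generic family $A$, let $a(A)$ be the number of orderings of $A$ that are volleys. We have just shown that each of the $(|A|-1)!$ cyclic orders of $A$ gives at most one, so $a(A)\le(|A|-1)!$. Let $C$ be the set of bullets of $c$. We count its orderings by Proposition~\ref{pro:fact} and Lemma~\ref{lem:gen}(i), and its permutations by their cycles:
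\[\sum_{\mathcal P}\prod_{A\in\mathcal P}a(A)=k!=\sum_{\mathcal P}\prod_{A\in\mathcal P}(|A|-1)!\,,\]
where $\mathcal P$ ranges over the partitions of $C$. Equality must hold term by term. The partition with one block gives $a(C)=(k-1)!$, so every cyclic order of $C$ gives a volley. \qed

\subsection{Proof of Corollary~\ref{cor:poisson}}

In Model~\ref{m:iid}, the first $n$ bullets are exchangeable. By Theorem~\ref{theo:main}, their set of volleys is distributed as that obtained from an independent uniform permutation of these bullets. Given the permutation, the cycles are independent, and a cycle of length $k$ has a speed distributed as $W_k$. Write $|F|$ for the length of a volley $F$ and $s(F)$ for its speed. The exponential formula for permutations gives, for measurable $g$ with values in $[0,1]$ and $|z|<1$,
\begin{equation}\label{eq:exp}
\sum_{n\ge0}z^n\,\E\prod_{F}g\big(|F|,s(F)\big)=\exp\Big(\sum_{k\ge1}\frac{z^k}{k}\,\E\, g(k,W_k)\Big),
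\end{equation}
where the product is over the volleys of the first $n$ bullets. Take $g(k,s)=f(s)$ for odd $k$ and $g(k,s)=1$ for even $k$. By Lemma~\ref{lem:volley}, this is the formula in the corollary. Multiplied by $1-z$, its right-hand side becomes
\[\exp\Big(-\sum_{k\odd}\frac{z^k}k\,\E[1-f(W_k)]\Big),\]
the generating functional of the announced Poisson process. \qed

\section{Infinitely many bullets}\label{sec:inf}

\subsection{Proof of Theorem~\ref{theo:inf}}

Fix $v>0$, and call the additional bullet of speed $v$ bullet $0$. By Lemma~\ref{lem:gen}(iii), it almost surely creates no triple point, and $W_k$ has no atom. By Lemma~\ref{lem:D}, bullet $0$ survives exactly when the other bullets, shot on their own, stay in $\{\varphi_v>0\}$.

Let $p_n$ be the probability that bullet $0$ survives when only $n$ bullets follow it. By Proposition~\ref{pro:fact}, this is the probability that all the volleys of these $n$ bullets are slower than $v$. Let $a_n$ be the probability that they are all faster than $v$; thus $p_0=a_0=1$. Put $\Phi(z)=\sum_{k\ge1}\frac{z^k}k\P(W_k>v)$, with $\Phi(1)\in[0,\infty]$. By \eqref{eq:exp}, for $|z|<1$,
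\begin{equation}\label{eq:WH}
\sum_{n\ge0}a_nz^n=e^{\Phi(z)},\qquad (1-z)\sum_{n\ge0}p_nz^n=e^{-\Phi(z)}.
\end{equation}

\noindent\textsc{The formula for $\theta$.} If bullet $0$ dies in the infinite system, it does so at a finite time, hence also in all long enough truncations. So $\theta(v)\ge\limsup_n p_n$. Letting $z\uparrow1$ in \eqref{eq:WH} gives $\theta(v)\ge e^{-\Phi(1)}$.

For the converse, let $E_n$ be the event that the volleys of the first $n$ bullets are all faster than $v$, and that the later bullets, shot on their own, stay in $\{\varphi_v>t_n\}$. By independence, $\P(E_n)=a_n\theta(v)$. On $E_n$, the first $n$ bullets shot on their own satisfy $s_h>v$ for all $h<n$, since $s_h$ is at least the speed of the volley containing bullet $h+1$. By Lemma~\ref{lem:sep} they stay in $\{\varphi_v\le t_n\}$, so they do not interact with the later ones.

It follows that, on $E_n$, the index $n$ is the smallest $h$ such that all the bullets $i>h$ of the infinite system stay in $\{\varphi_v>t_h\}$. The events $E_n$ are therefore disjoint, and $\theta(v)\sum_na_n\le1$. Since $\sum_n a_n=e^{\Phi(1)}$, we conclude that $\theta(v)=e^{-\Phi(1)}$.

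\medskip\noindent\textsc{The surviving speeds.} Suppose that $\theta(v)>0$. Then $\sum_n\P(E_n)=1$. On $E_n$, the survivors faster than $v$ are exactly the survivors of the first $n$ bullets. Apply \eqref{eq:exp} with $g(k,s)=f(s)\mathbf 1_{s>v}$ for odd $k$ and $g(k,s)=\mathbf 1_{s>v}$ for even $k$, and let $z\uparrow1$. After multiplying by $\theta(v)$, we get
\[\E\prod_{i\text{ survives},\ v_i>v}f(v_i)=\exp\Big(-\sum_{k\odd}\frac1k\,\E\big[(1-f(W_k))\mathbf 1_{W_k>v}\big]\Big).\]
Letting $v\downarrow v_c$ identifies the process of surviving speeds on $(v_c,\infty)$.

If bullet $i$ survives, then the later bullets, on their own, avoid $L(v_i,t_i)$. Given $v_i$, the latter event has probability $\theta(v_i)$. As $\mu$ has no atom, almost surely no survivor has speed at most $v_c$.

\medskip\noindent\textsc{Odd cycles suffice.} The bound $\theta(v)\le e^{-M(v)}$ is now clear. For the other bound, we claim that
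\begin{equation}\label{eq:alt}
(-1)^n(p_n-p_{n-1})\ge0\qquad\text{for all }n\ge1.
\end{equation}
Compare the systems made of the bullets $0,\dots,n-1$ and $0,\dots,n$. As in \cite[Section 1.5]{BM}, from time $t_n$ on, their sets of living bullets differ by exactly one element: when the extra bullet of one system hits a bullet, the latter becomes the extra bullet of the other system.

Suppose that bullet $0$ survives in only one of the systems. Any other survivor $m$ would then be common to both. It would shield the bullets $0,\dots,m-1$ from the later ones, and bullet $0$ would have the same fate in both systems. So there is no other survivor. The system in which bullet $0$ dies thus has no survivor at all, and must contain an even number of bullets. This proves \eqref{eq:alt}.

By \eqref{eq:WH} and \eqref{eq:alt}, for $0<z<1$,
\[e^{-\Phi(-z)}=1+\sum_{n\ge1}(-z)^n(p_n-p_{n-1})\ge1.\]
So the even part of $\Phi(z)$ is at most its odd part, and $\Phi(1)\le2M(v)$.

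Finally, if $v_c<\infty$, the number of survivors is Poisson with mean $M(v_c)$. By the two bounds, this mean is infinite exactly when $\theta(v_c)=0$; this is also true if $v_c=0$, since $M(0)=\infty$. \qed

\subsection{Proof of Theorem~\ref{theo:heavy}}

We prove the assertions that follow from \eqref{eq:H}; the example is checked in Section~\ref{sec:ex}. Corollary~\ref{cor:poisson} expresses the survivors of a word in terms of cycles. When one delay dominates, one can also go in the other direction, and this closes an approximate equation for the intensity.

\begin{lem}\label{lem:median}
Consider a generic word of odd length $k$, and the cycle $c$ that it defines. Suppose that $k=1$, or that $d_1>R_k(t_k-t_1)$. Then $W(c)$ is the median of the speeds of the survivors of the word.
\end{lem}

\begin{proof}
Assume that $k\ge3$. All the collisions of the word take place within distance $r=(t_k-t_1)/\min_{i\neq j}|w_i-w_j|$ of the gun. Each virtual trajectory reaches distance $r$ by time $t_k+R_k(t_k-t_1)<t_k+d_1$, that is, before the first shot of the next period. So in the periodic gun, each period is reduced at distance $r$ to the survivors of the word, whose speeds are $u_1>\dots>u_{2m+1}$ in order of passage.

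From there on, only two consecutive living bullets can collide, and only if the second is faster. If $m\ge1$, the only such pairs consist of the bullet $u_{2m+1}$ of one period and the bullet $u_1$ of the next. Once they are gone, the same reasoning applies to $u_2,\dots,u_{2m}$. In the end $u_{m+1}$ survives, and Theorem~\ref{theo:main}(i) concludes.
\end{proof}

\noindent\textsc{Truncating the delays.} Write $d_i=Q(U_i)$, with $Q$ nondecreasing and the $U_i$ independent and uniform on $(0,1)$. For $0<x<1$, shoot a geometric number of bullets, with parameter $z=x$ and with delays conditioned on $U_i\le x$. Let $X_x$ and $Y_x$ be the numbers of survivors that are faster and slower than $v$, respectively. By Corollary~\ref{cor:poisson}, they are independent Poisson variables with means
\[m_x(v)=\sum_{k\odd}\frac1k\,\P\Big(W_k>v,\ \max_{i\le k}U_i\le x\Big)\qquad\text{and}\qquad \bar m_x(v)=\frac12\log\frac{1+x}{1-x}-m_x(v).\]
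Both means are continuous in $v$, and continuous and nondecreasing in $x$. Moreover $m_x(v)\uparrow M(v)$ as $x\uparrow1$.

Let $\P_{k,x}$ be the law of $k$ bullets given that $U_1=x$ and $U_2,\dots,U_k\le x$. Since $W_k$ is invariant under rotations of the word, we may place the largest $U_i$ first, which gives
\[m_q(v)=\int_0^q\sum_{k\odd}x^{k-1}\,\P_{k,x}(W_k>v)\,dx .\]
Set
\[\eta(x)=\sum_{k\ge3\odd}x^{k-1}\,\P_{k,x}\big(d_1\le R_k(t_k-t_1)\big).\]
The same rotation shows that $\int_0^1\eta$ is at most the sum in \eqref{eq:H}, so it is finite.

By Lemma~\ref{lem:median}, replacing $W_k$ by the median surviving speed of the word changes the integrand above by at most $\eta(x)$. The survivors of the word do not depend on $d_1$, and their median speed exceeds $v$ exactly when most of them are faster than $v$. After the replacement, the integrand is therefore $\P(X_x>Y_x,\ X_x+Y_x\text{ odd})/(x(1-x))$. Hence, for $0<q_0<q<1$,
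\begin{equation}\label{eq:ode}
m_q(v)\le m_{q_0}(v)+\int_{q_0}^q\Big(\frac{\P(X_x>Y_x)}{x(1-x)}+\eta(x)\Big)\,dx .
\end{equation}
The same inequality holds for $\bar m$, with $X_x$ and $Y_x$ exchanged.

\medskip\noindent\textsc{A minority stays bounded.} Fix $A>1$. If $m_x(v)\le A$, then
\[\P(X_x>Y_x)\le\E\,2^{X_x-Y_x}=\exp\big(m_x(v)-\tfrac12\bar m_x(v)\big)\le e^{3A/2}(1-x)^{1/4}.\]
Choose $q_0=q_0(A)<1$, independent of $v$, such that
\[\int_{q_0}^1\Big(\frac{e^{3A/2}}{x(1-x)^{3/4}}+\eta(x)\Big)\,dx<1 .\]
If $m_{q_0}(v)\le A-1$, then \eqref{eq:ode} shows that there is no first $q$ with $m_q(v)=A$. The same applies to $\bar m$. Since $m_x+\bar m_x\to\infty$ as $x\uparrow 1$, we obtain
\begin{equation}\label{eq:trap}
m_{q_0}(v)\le A-1\ \Longrightarrow\ M(v)\le A,\qquad\quad \bar m_{q_0}(v)\le A-1\ \Longrightarrow\ M(v)=\infty .
\end{equation}

\noindent\textsc{Conclusion.} For odd $k$, the speed $W_k$ is one of $v_1,\dots,v_k$. A union bound gives
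\[m_{q_0}(v)\le\frac{\mu((v,\infty))}{1-q_0}\qquad\text{and}\qquad \bar m_{q_0}(v)\le\frac{\mu((0,v))}{1-q_0}.\]
Take $A=2$. By \eqref{eq:trap} and Theorem~\ref{theo:inf}, we have $\theta(v)>0$ when $\mu((v,\infty))\le1-q_0$, and $\theta(v)=0$ when $\mu((0,v))\le1-q_0$. As $\mu$ has no atom, this yields $1-q_0\le\mu((v_c,\infty))\le q_0$. In particular $0<v_c<\infty$.

Suppose finally that $M(v_c)<\infty$, and take $A=M(v_c)+2$. Then $m_{q_0}(v_c)\le A-2$. By continuity, $m_{q_0}(v)\le A-1$ for some $v<v_c$. By \eqref{eq:trap} we get $M(v)<\infty$, so $\theta(v)>0$, against the definition of $v_c$. Thus $M(v_c)=\infty$. By Theorem~\ref{theo:inf}, $\theta(v_c)=0$ and infinitely many bullets survive almost surely. \qed

\section{Remaining proofs}\label{sec:rest}

\subsection{The models of Broutin and Marckert}\label{sec:BM}

Their two models with independent speeds are instances of Model~\ref{m:iid}, so the number of survivors has law $\bq_n$ by Theorem~\ref{theo:main}.

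In their third model, distinct speeds $V_1,\dots,V_n$ and delays $\Delta_1,\dots,\Delta_{n-1}$ are fixed and permuted independently, and no triple point occurs in any order. The survivors in each order do not change when the speeds are slightly perturbed \cite[Section 2.4]{BM}. We may therefore assume that the $V_i$ are positive, and that the $1/V_i$ are linearly independent over $\mathbb Q(\Delta_1,\dots,\Delta_{n-1})$.

Let $P(i_1,\dots,i_{n-1})$ be the law of the number of survivors when the speeds are in uniform order and the successive delays between shots are $\Delta_{i_1},\dots,\Delta_{i_{n-1}}$. Give each speed an independent random delay, equal to $\Delta_i$ with probability $x_i$, and shuffle the resulting bullets. By Theorem~\ref{theo:main},
\[\sum_{i_1,\dots,i_{n-1}}x_{i_1}\cdots x_{i_{n-1}}\,P(i_1,\dots,i_{n-1})=(x_1+\dots+x_{n-1})^{n-1}\,\bq_n .\]
Both sides are homogeneous of the same degree and agree on the simplex, so they agree as polynomials. The coefficient of $x_1\cdots x_{n-1}$ shows that the average of $P$ over all permutations of the delays is $\bq_n$, as required.

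Their fourth model, with acceleration, is the image of the third by an increasing change of the space variable \cite[Section 3.1]{BM}.

\subsection{Logarithmic tails satisfy (H)}\label{sec:ex}

Let $\mu$ have a bounded density and a finite mean. By union bounds, with probability $1-O(1/k)$, the first $k$ speeds lie in $[k^{-2},k^2]$ and differ pairwise by at least $k^{-3}$. On this event $R_k\le k^9$. Let $D'_k$ be the second largest of the first $k$ delays, so that $t_k-D_k\le kD_k'$. It suffices to show that $\sum_k\frac1k\P(D_k\le k^{10}D'_k)<\infty$.

We may write $\log d_i=\xi_i^{-1/\beta}$, with the $\xi_i$ independent and uniform on $(0,1)$. Let $\xi$ be the second smallest of $\xi_1,\dots,\xi_k$, and write the smallest as $\zeta\xi$. Then $\zeta$ is uniform and independent of $\xi$, and
\[\log\frac{D_k}{D'_k}=\xi^{-1/\beta}\big(\zeta^{-1/\beta}-1\big)\ge\frac{1-\zeta}{\beta\,\xi^{1/\beta}} .\]
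Therefore
\[\P(D_k\le k^{10}D_k')\le10\beta\,\log k\cdot\E\big[\xi^{1/\beta}\big]=O\big(k^{-1/\beta}\log k\big).\]
This proves \eqref{eq:H} and completes the proof of Theorem~\ref{theo:heavy}. \qed

\end{document}
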